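# Deformations of quivers with relations over Henselian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=\Bbbk Q/I$ be presented by a reduction system $R$ satisfying the diamond condition. Barmeier and Wang proved that over a field of characteristic $0$ the formal deformations of $A$, of $R$ and of $I$ are equivalent. We show that this equivalence is not merely formal. It holds over every Henselian pair when $A$ has finite rank, and for filtered deformations in infinite rank, although the deformed reductions need not terminate. Over complete bases it holds for every $A$. No assumption on the characteristic is needed.

In the Henselian setting it follows that the combinatorial star product is given by algebraic functions of the deformed relations. Neither the Henselian hypothesis nor the filtration can be omitted. We also extend the equivalence to A$_\infty$ deformations of graded algebras, which are classified by their values on the higher ambiguities of $R$.

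## 1. Introduction

### 1.1. Background and motivation

Gerstenhaber [Ger64] described the deformations of an associative algebra through its Hochschild complex, which is usually too large to compute with. For an algebra $A=\Bbbk Q/I$ one would rather vary the relations. Barmeier and Wang showed that nothing is lost in doing so, provided the relations form a reduction system $R=\{(s,\varphi^0_s)\}_{s\in S}$ satisfying Bergman's diamond condition [Ber78].

Their main theorem [BW20, Thm. 1.1] assumes that $Q$ is finite, that $\Bbbk$ is a field of characteristic $0$, and that the base is a complete local Noetherian $\Bbbk$-algebra. It states that the formal deformations of $A$, $R$ and $I$ are equivalent. The deformed multiplication is a *combinatorial star product* $\star$, computed by rewriting, whose associativity need only be tested on overlaps. See [DT20, RR22] for related homotopical treatments and [LWX26, vdK26] for recent applications.

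The general non-formal results known to us require the rewriting to be finite in some sense. This applies to [BW20, Chs. 8–9], to the varieties of Green–Hille–Schroll [GHS21], and to the general convergence theorem of Barmeier–Schmitt [BS23]. Finiteness already fails for small algebras. The rules
$$yx\mapsto xy,\qquad x^2\mapsto xy^2,\qquad y^3\mapsto t\,x(1+y^2)$$
deform a $6$-dimensional algebra. Here the rewriting never stops, and
$$y\star xy^2=(t+t^3+2t^5+5t^7+\cdots)\,xy^2=\frac{1-\sqrt{1-4t^2}}{2t}\,xy^2 .\tag{1.1}$$
We shall see that the appearance of an algebraic function is a general phenomenon.

A second limitation is that graded algebras also have A$_\infty$ deformations. These have been studied with reduction systems for particular classes of algebras [BW22, BSW25], but we know of no general counterpart of [BW20, Thm. 1.1] for them.

### 1.2. Main results

Let $B$ be a commutative ring, $\mathfrak m\subset B$ an ideal and $\Bbbk=B/\mathfrak m$. The ring $B$ need not be local or Noetherian, or contain a field. Let $Q$ have finitely many vertices, let $R$ satisfy the diamond condition over $\Bbbk$, and let $N$ be the set of irreducible paths. We work in either of two cases.

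- **(F)** $B$ is $\mathfrak m$-adically complete.
- **(H)** $(B,\mathfrak m)$ is a Henselian pair, and the arrows carry weights in $\mathbb Z_{\ge0}$ such that $R$ does not increase weight and $N$ has finitely many elements of each weight. Deformations are required to respect the weight filtration.

If $A$ has finite rank we may take all weights to be $0$, and then *all* deformations are allowed in (H). For a finitely generated algebra with a degree-lexicographic Gröbner basis we may take the path length as weight.

**Theorem 1.1** (Theorem 5.4). *In cases (F) and (H) there are equivalences of groupoids between*

1. *deformations of $A$ over $B$, with lifts of the vertex idempotents,*
2. *deformations of the reduction system $R$ over $B$,*
3. *deformations of the ideal $I$ over $B$.*

*Forgetting the idempotents in (1) does not change the set of isomorphism classes.*

Case (F) contains [BW20, Thm. 1.1], and its extension to arbitrary characteristic will not surprise experts. The main point is case (H), which includes convergent and algebraic power series rings. We deduce Theorem 1.1 from the following result, in which the arrows may have nonzero degrees.

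**Theorem 1.2** (Theorem 4.3). *In case (F), every strictly unital, possibly curved A$_\infty$ deformation of $A$ is isomorphic to one in a normal form. A normal form is determined by its values on the vertices, the arrows and the ambiguities of $R$. These values are subject only to the A$_\infty$ relations on the vertices, arrows and ambiguities, and isomorphism is decided by data on the same set. In case (H) the same holds for minimal A$_\infty$ deformations.*

For non-formal deformations we obtain the following.

**Theorem 1.3** (Theorem 6.2). *Let $\Bbbk$ be a field, let $Q$ and $R$ be finite, and fix weights as in (H). The structure constants of $\star$ are algebraic functions of the coefficients of the filtered deformed relations. They are rational if all arrows have positive weight. The universal formal filtered deformation of $R$ is defined over the Henselization of a $\Bbbk$-algebra of finite type.*

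For a finite-dimensional complex algebra, the star product therefore converges whenever the deformed relations do, with no degree condition (Corollary 6.3). The hypotheses in (H) cannot be dropped.

**Theorem 1.4** (Proposition 6.5 and Example 6.7). *Let $B$ be Noetherian, with $\mathfrak m$ in its Jacobson radical. The pair $(B,\mathfrak m)$ is Henselian if and only if, for all $A$ of finite rank, every formal deformation of $R$ with coefficients in $B$ is realized by a $B$-algebra with basis $N$. In infinite rank, the star product of an unfiltered polynomial deformation may diverge.*

The idea of the proof is to regard the rewriting rules as a system of equations for the multiplication table, rather than as an algorithm. Termination of the *undeformed* system makes the Jacobian triangular, so Hensel's lemma solves the system. The Bianchi identity and Nakayama's lemma then reduce associativity to the overlaps.

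This follows the pattern of Kuranishi's method [Kur62]. The triangular structure comes from the matching on the bar complex of Brown [Bro92], Sköldberg [Skö06] and Jöllenbeck–Welker [JW09]; see [CLZ24] for quivers. Commutative precedents are deformations of border bases [KR08] and their use over Henselian rings [AL15]. For quadratic Koszul algebras, the generic flatness in Corollary 6.3(ii) is a form of Drinfeld's deformation principle [PP05, Ch. 6].

### 1.3. Structure of the article

In §2 we fix conventions, and in §3 we recall the matching. Theorem 1.2 is proved in §4 and Theorem 1.1 in §5. In §6 we treat algebraization, convergence and the necessity of the hypotheses.

## 2. Reduction systems and base rings

### 2.1. Reduction systems

Paths are composed from left to right. The set of arrows may be infinite. Arrows have degrees in $\mathbb Z$, which are all $0$ in §§5–6.

Let $S$ be a set of paths of length $\ge2$, none a subpath of another. A path is *irreducible* if it has no subpath in $S$. Write $N$ for the set of irreducible paths and $N_+$ for those of positive length. A *reduction system* $R$ assigns to each $s\in S$ an element $\varphi^0_s\in\Bbbk N$, parallel to $s$ and of the same degree. Put $I=\langle s-\varphi^0_s\rangle$ and $A=\Bbbk Q/I$.

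Write $p\to p'$ if $p=asb$ and $p'=aub$, where $s\in S$ and the path $u$ occurs in $\varphi_s^0$.

**Definition 2.1.** $R$ satisfies the *diamond condition* if there is no infinite sequence $p_0\to p_1\to\cdots$ and $N$ is a $\Bbbk$-basis of $A$.

We assume this throughout. Over a field it follows from the condition used in [BW20], by the Diamond Lemma and the first part of the following known lemma (cf. [CS15, §2]).

**Lemma 2.2.**

(i) *If $\Bbbk$ is a field and every sequence of reductions applied to a path stabilizes, then $\to$ has no infinite sequence.*

(ii) *If $\to$ has no infinite sequence, then the order $\succ$ generated by $\to$ and by passage to proper subpaths is well founded.*

*Proof.* (i) Suppose that $\to$ has a cycle, and take a shortest one. Reducing one of its paths produces the next path and no other path of the cycle. So the reductions around the cycle never stabilize.

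If there is no cycle, the terms $p_i$ of an infinite sequence are distinct. Starting from $p_0$, always reduce the last $p_i$ that occurs. This introduces $p_{i+1}$, so again the process never stabilizes.

(ii) In an infinite descending sequence, restore the deleted arrows at each step. We see that only finitely many steps are of the form $\to$. After these the length decreases strictly, which is impossible. ∎

### 2.2. Base rings

In case (F), an object over $B$ means a compatible system of objects over the rings $B/\mathfrak m^j$. All our constructions are either unique or made by lifting along surjections, so they pass to the limit. *In proofs for case (F) we therefore assume that $\mathfrak m$ is nilpotent.*

For case (H), recall that $\mathfrak m$ lies in the Jacobson radical of $B$. Given this, each of the following conditions is equivalent to $(B,\mathfrak m)$ being Henselian [Sta, Tag 09XI].

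- (H1) Every $B$-algebra map from an étale $B$-algebra to $B/\mathfrak m$ lifts to $B$.
- (H2) For every finite commutative $B$-algebra $C$, the map $C\to C/\mathfrak mC$ is bijective on idempotents.
- (H3) Every polynomial $T^r(T-1)+a_rT^r+\dots+a_0$ with $r\geq 1$ and $a_i\in\mathfrak m$ has a root in $1+\mathfrak m$.

The weight of a path, or of a tuple of paths, is the sum of the weights of its arrows. *In case (H) all maps are required to be filtered*, meaning that they do not increase weight.

By Nakayama's lemma, an ideal $\mathfrak a$ with $\mathfrak a=\mathfrak m\mathfrak a$ vanishes in case (F), and also in case (H) if it is finitely generated.

## 3. The bar complex and higher ambiguities

### 3.1. Cochains

Put $M=BN$, $W=M[1]$ and $T=\bigoplus_{n\ge0}W^{\otimes n}$, with tensor products over $BQ_0$. The module $T$ is a coalgebra under deconcatenation $\Delta$. It has a basis of composable tuples $[u_1|\cdots|u_n]$ with $u_i\in N$, including one empty tuple at each vertex. A tuple with all entries in $N_+$ is an *$n$-cell*.

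A *cochain* is a homogeneous $B$-linear map $f\colon T\to W$ of $BQ_0$-bimodules. It is *normalized* if it vanishes on the tuples that are not cells. Using the Koszul sign rule, set
$$\hat f=\sum 1^{\otimes i}\otimes f\otimes1^{\otimes j},\qquad f\circ g=f\hat g .$$

Over $\Bbbk$, the product of $A$ is the cochain $\mu[a|a']=(-1)^{|a|}aa'$, where $|a|$ is the degree in $A$. The Hochschild differential is $\delta f=\mu\circ f-(-1)^{|f|}f\circ\mu$. For normalized $f$ it reads
$$\delta f[u_0|\cdots|u_n]=\pm u_0f[u_1|\cdots|u_n]+\sum_i\pm f[\cdots|u_{i}u_{i+1}|\cdots]\pm f[u_0|\cdots|u_{n-1}]u_n,\tag{3.1}$$
where $u_iu_{i+1}$ is expanded in the basis $N$.

### 3.2. The matching

A cell $[u_1|\cdots|u_n]$ is a *chain* [Ani86] if $u_1$ is an arrow and, for each $i<n$, the path $u_iu_{i+1}$ is reducible while $u_iv$ is irreducible for every proper initial subpath $v$ of $u_{i+1}$. Empty cells are chains. The $n$-chains form the set $S_n$ of [BW20, §3.3]. Thus $S_0=Q_0$, $S_1=Q_1$, $S_2=S$, and $S_3$ consists of overlaps.

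Let $c=[u_1|\cdots|u_n]$ not be a chain. Its *index* is the largest $j$ such that $[u_1|\cdots|u_j]$ is a chain. We call $c$ *upper* if $j\ge1$ and $u_ju_{j+1}$ is irreducible, and *lower* otherwise.

If $c$ is lower, there is a unique factorization $u_{j+1}=vv'$ with $v,v'\in N_+$ such that $[u_1|\cdots|u_j|v]$ is a chain. The cell
$$c^+=[u_1|\cdots|u_j|v|v'|u_{j+2}|\cdots|u_n]$$
is upper, of index $j+1$. Conversely, merging the entries in positions $j$ and $j+1$ of an upper cell of index $j$ gives a lower cell of index $j-1$. So $c\mapsto c^+$ is a bijection from lower $n$-cells to upper $(n+1)$-cells, and it preserves the underlying path.

**Lemma 3.1.** *Consider normalized cochains $f$ with values in $A[1]\otimes_\Bbbk K$, for a $\Bbbk$-module $K$. Prescribe $f$ on the $n$-cells that are not lower, and $\delta f$ on the upper $(n+1)$-cells. Then exactly one choice of values on the lower $n$-cells realizes these data. In case (H) the same holds for filtered cochains on the cells of weight $\le d$, for each $d$.*

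*Proof.* Let $c$ be lower of index $j$, with underlying path $p$. Evaluate (3.1) on $c^+$. Merging $v$ and $v'$ contributes $\pm f(c)$.

The two outer terms, and the terms merging a reducible pair, involve cells whose underlying path is $\prec p$. Every remaining term merges an irreducible pair to the right of $v$. It involves a cell with underlying path $p$ that begins with the chain $[u_1|\cdots|u_j|v]$. Such a cell is either a chain or has index $>j$.

Hence $f(c)$ is determined by well-founded recursion, first on $p$ (Lemma 2.2) and then on $n-j$. The recursion does not increase weights. ∎

## 4. A$_\infty$ deformations

### 4.1. Summary and notation

**Definition 4.1.** A *structure* is a cochain $b\equiv\mu \pmod{\mathfrak m}$ of degree $1$ which is strictly unital. This means that $b[e|a]=ea$ and $b[a|e]=(-1)^{|a|}ae$ for $e\in Q_0$, and that $b$ vanishes on all other tuples with an entry in $Q_0$. It is an *A$_\infty$ deformation of $A$* if $b\circ b=0$, or equivalently $\hat b^2=0$.

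A *transformation* is a cochain $f$ of degree $0$ such that $f-\mathrm{id}$ is normalized with values in $\mathfrak mW$. Here $\mathrm{id}\colon T\to W$ is the projection. Write $F=\sum_rf^{\otimes r}$ for the associated coalgebra endomorphism of $T$. We call $f$ an *isotopy* $b\to b'$ if $f\hat b=b'F$, or equivalently $F\hat b=\hat b'F$.

In case (H) we require structures to vanish on tuples of length $\le1$, and transformations to vanish on empty tuples.

The map $F$ is bijective, because it is the identity modulo $\mathfrak m$. In case (H) one applies this to the finite free submodules of bounded length and weight. Composites and inverses of isotopies are isotopies.

The cochains $b\circ b$ and $f\hat b-b'F$ are normalized. Indeed, on a tuple with an entry $e\in Q_0$, only the two terms in which $e$ enters a binary product survive, and they have opposite signs. So these cochains vanish once they vanish on cells.

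**Definition 4.2.** A structure is *normal* if $b[x|u]=(-1)^{|x|}xu$ on the upper $2$-cells and $b$ vanishes on all longer upper cells. A transformation is *normal* if it vanishes on all upper cells.

An *A$_\infty$ lift* of $R$ is the restriction $\psi$ of a structure to the set $S_\bullet$ of chains. A *gauge parameter* $\tau$ is the restriction to $S_\bullet$ of $f-\mathrm{id}$, for a transformation $f$.

Thus the values of $\psi$ and $\tau$ are arbitrary, apart from the conditions on endpoints, degrees, reduction modulo $\mathfrak m$ and, in case (H), weights and arities.

**Theorem 4.3.** *Assume (F) or (H).*

(i) *Every A$_\infty$ lift $\psi$ extends to a unique normal structure $b_\psi$ such that $b_\psi\circ b_\psi$ vanishes on the upper cells.*

(ii) *$b_\psi$ is an A$_\infty$ deformation if and only if $b_\psi\circ b_\psi$ vanishes on $S_\bullet$. We then call $\psi$ an A$_\infty$ deformation of $R$.*

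(iii) *Let $b'$ be an A$_\infty$ deformation of $A$ and $\tau$ a gauge parameter. There is a unique pair consisting of an A$_\infty$ deformation $\psi$ of $R$ and a normal isotopy $f\colon b_\psi\to b'$ with $(f-\mathrm{id})|_{S_\bullet}=\tau$. If $b'=b_{\psi'}$, we write $\psi=\tau^*\psi'$.*

(iv) *Two deformations $b_\psi$ and $b_{\psi'}$ are isotopic if and only if $\psi=\tau^*\psi'$ for some $\tau$.*

*Hence $\psi\mapsto b_\psi$ induces a bijection from A$_\infty$ deformations of $R$ modulo $\psi\sim\tau^*\psi$ to A$_\infty$ deformations of $A$ modulo isotopy.*

For example, $\Bbbk[x]/(x^r)$ has one chain of each length. The $n$-ary operation then requires one value instead of $(r-1)^n$.

### 4.2. A lifting lemma

We shall solve three systems $P(z)=0$ of the following kind. The unknown $z$ consists of values of cochains on certain cells, with prescribed reductions modulo $\mathfrak m$. The expression $P(z)$ is a sum of composites of cochains, evaluated on certain cells, and it vanishes modulo $\mathfrak m$.

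By multilinearity, if $z\equiv z'$ modulo an ideal $\mathfrak a\subset\mathfrak m$, then
$$P(z)-P(z')\equiv\ell(z-z')\pmod{\mathfrak m\mathfrak a},\tag{4.1}$$
where $\ell$ is a linear operator defined over $\Bbbk$.

Call the system *regular* if $\ell$ is bijective with coefficients in every $\Bbbk$-module. In case (H) we also require the system to be a directed union of regular subsystems, each with finitely many scalar equations and unknowns.

**Lemma 4.4.** *A regular system has exactly one solution.*

*Proof.* In case (F), equation (4.1) shows that a solution modulo $\mathfrak m^j$ lifts uniquely to a solution modulo $\mathfrak m^{j+1}$.

In case (H), a finite subsystem is a square polynomial system. It has a solution modulo $\mathfrak m$ at which the Jacobian is invertible. Inverting the Jacobian gives an étale $B$-algebra, so (H1) provides a solution over $B$.

Given two solutions, let $\mathfrak a$ be generated by the differences of their coordinates. Then (4.1) gives $\mathfrak a=\mathfrak m\mathfrak a$, so $\mathfrak a=0$. By this uniqueness the solutions of the subsystems are compatible. ∎

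### 4.3. Proof of Theorem 4.3

*Proof of (i).* The unknowns are the values of $b$ on the lower cells. The equations are $b\circ b=0$ on the upper cells. The linearization is
$$\beta\mapsto\mu\circ\beta+\beta\circ\mu=\delta\beta,$$
which is bijective by Lemma 3.1.

In case (H), use only lower cells of length $\ge2$ and upper cells of length $\ge3$, since the other equations are trivial. As $b$ has no components of arity $\le1$, the equations on cells of length $\le n+1$ and weight $\le d$ involve only cells of length $\le n$ and weight $\le d$. These are the required finite subsystems. Apply Lemma 4.4. ∎

*Proof of (ii).* Put $b=b_\psi$ and $\theta=b\circ b$. Suppose that $\theta$ vanishes on chains. Since $\hat\theta=\hat b^2$, we have the Bianchi identity
$$b\circ\theta=b\hat b^2=\theta\circ b .$$
Let $\mathfrak a$ be the ideal generated by the coefficients of $\theta$. With coefficients in $\mathfrak a/\mathfrak m\mathfrak a$, the identity becomes $\delta\theta=0$. Since $\theta$ vanishes on chains and on upper cells, Lemma 3.1 gives $\theta\equiv0\pmod{\mathfrak m\mathfrak a}$. Thus $\mathfrak a=\mathfrak m\mathfrak a$, which settles case (F).

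In case (H), let $\mathfrak a$ be generated only by the coefficients of $\theta$ on cells of length $\le n$ and weight $\le d$. The Bianchi identity on cells of length $\le n+1$ and weight $\le d$ involves only these coefficients. The same argument applies, and now $\mathfrak a$ is finitely generated. The converse is trivial. ∎

*Proof of (iii).* We look for a normal structure $b$ and a normal transformation $f$ with $(f-\mathrm{id})|_{S_\bullet}=\tau$, such that $f\hat b-b'F=0$ on all cells. The unknowns are the values of $b$ on the cells that are not upper, and those of $f$ on the lower cells. The linearization is
$$(\beta,\gamma)\mapsto\beta-\delta\gamma .\tag{4.2}$$
It is bijective: its values on upper cells determine $\gamma$ by Lemma 3.1, and its other values then determine $\beta$.

In case (H), the equations on cells of length $\le1$ are trivial. Those on cells of length $\le n$ and weight $\le d$ involve $b$ in length $\le n$ and $f$ in length $\le n-1$, both in weight $\le d$. So the system is regular and has a unique solution.

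Then $\hat b=F^{-1}\hat b'F$ has square zero. By (i), $b=b_\psi$ for $\psi=b|_{S_\bullet}$. ∎

*Proof of (iv).* Let $f\colon b\to b'$ be an isotopy of deformations. By the uniqueness in (iii), it suffices to find a *normal* isotopy $g\colon b\to b'$. We obtain it from $f$ by a homotopy, as in [Sei08, §1h].

The unknowns are a normal transformation $g$ and a normalized cochain $h$ of degree $-1$, supported on lower cells, with values in $\mathfrak mW$. Put $H=\sum f^{\otimes i}\otimes h\otimes g^{\otimes j}$ and consider the equation
$$g-f=b'H+h\hat b .\tag{4.3}$$
Both sides are normalized, by the same cancellation as in §4.1. The linearization is $(\gamma,\eta)\mapsto\gamma-\delta\eta$, which has the form (4.2). In case (H), the equations in length $\le n$ involve $g$ in length $\le n$ and $h$ in length $\le n-1$, with no increase in weight. So (4.3) has a solution by Lemma 4.4.

It remains to show that $g$ is an isotopy. Let $G$ be its coalgebra map. Write $D=\hat b$ and $D'=\hat b'$, and put
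$$\Theta=D'G-GD,\qquad K=G-F-D'H-HD .$$
We have $D^2=D'^2=0$, $D'F=FD$ and $\Delta H=(F\otimes H+H\otimes G)\Delta$. These identities give
$$D'K-KD=\Theta,\qquad \Delta K=(F\otimes K+K\otimes G+H\otimes\Theta)\Delta .$$

Let $\theta$ be the component of $\Theta$ in $W$. The component of $K$ in $W^{\otimes0}$ vanishes, and so does its component in $W$, by (4.3). The first identity therefore gives $\theta=b'K$. By induction on $r$, the second shows that the component of $K$ in $W^{\otimes r}$ is a sum of terms
$$\pm f^{\otimes i}\otimes h\otimes g^{\otimes j}\otimes\theta\otimes g^{\otimes l}.$$
Since $h$ has values in $\mathfrak mW$, the ideal $\mathfrak a$ of coefficients of $\theta$ satisfies $\mathfrak a=\mathfrak m\mathfrak a$. In case (H) this holds for the coefficients on tuples of any bounded length and weight. Hence $\theta=0$, which says that $g$ is an isotopy. ∎

## 5. Deformations of path algebras of quivers with relations

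From now on all arrows have degree $0$. For degree reasons a structure is just a product $\star$ on $M$, and $b\circ b$ is its associator.

### 5.1. The combinatorial star product

A *lift* of $R$ is a family $\varphi=(\varphi_s)_{s\in S}$ in $M$, with $\varphi_s$ parallel to $s$ and $\varphi_s\equiv\varphi_s^0\pmod{\mathfrak m}$. In case (H) it is required to be filtered.

**Proposition 5.1.** *For every lift $\varphi$ there is a unique structure $\star$ such that, for all $x\in Q_1$ and $u,v\in N$,*
$$
\begin{aligned}
x\star u&=xu&&\text{if }xu\in N,\\
x\star u&=\varphi_s\star v&&\text{if }xu=sv\text{ with }s\in S,\\
(xu)\star v&=x\star(u\star v)&&\text{if }xu\in N .
\end{aligned}\tag{5.1}
$$
*It is associative if and only if*
$$\varphi_s\star v=q\star\varphi_{s_1}\quad\text{for every overlap } sv=qs_1\in S_3,\ \text{where } s,s_1\in S.\tag{5.2}$$

*Proof.* By induction on length, the first and third rules imply
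$$u\star v=uv\ \text{ if }uv\in N,\qquad (uu')\star v=u\star(u'\star v)\ \text{ if }uu'\in N.\tag{5.3}$$

The first rule says that $\star$ is normal. The $2$-chains are the cells $[x|s']$ with $xs'=s\in S$, and the second rule for $v\in Q_0$ says that $x\star s'=\varphi_s$.

The upper $3$-cells are the $[x|u|v]$ with $xu\in N$, and the $[x|s'|v]$ with $xs'\in S$ and $s'v\in N$. Associativity on them is, respectively, the third rule and the rest of the second. So the first claim is Theorem 4.3(i).

Now let $[x|s'|v]$ be a $3$-chain with $s=xs'$. We can write $s'=q'y$ with $yv=s_1\in S$, and then $q=xq'\in N$. By (5.1) and (5.3), $y\star v=\varphi_{s_1}$ and
$$x\star(s'\star v)=x\star\big(q'\star(y\star v)\big)=q\star\varphi_{s_1}.$$
Also $(x\star s')\star v=\varphi_s\star v$. So the second claim is Theorem 4.3(ii). ∎

**Remark 5.2.** In case (F), let $\nu(p)$ be the result of repeatedly applying the rightmost reduction $s\mapsto\varphi_s$ to $p$. This process is finite modulo each $\mathfrak m^j$. Since $\nu(xp)=\nu(x\,\nu(p))$, the product $\nu(uv)$ satisfies (5.1). Hence $\star$ is the combinatorial star product of [BW20, §7.3], and (5.2) is the criterion of [BW20, §7.4] for $\varphi$ to be a formal deformation of $R$.

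By uniqueness, $\star$ commutes with base change. In case (H), if $\bigcap_j\mathfrak m^j=0$, then (5.2) holds over $B$ exactly when it holds modulo every $\mathfrak m^j$. It can then be tested by rewriting alone.

### 5.2. Equivalence of deformations

**Definition 5.3.**

1. A *deformation of $A$* is a $B$-algebra $\widetilde A$ with an isomorphism $\widetilde A\otimes_B\Bbbk\simeq A$. For nilpotent $\mathfrak m$ we require $\widetilde A$ to be flat. In case (H) we require an exhaustive algebra filtration $F_0\subset F_1\subset\cdots$ which reduces to the weight filtration of $A$, with $F_0$ and all $F_d/F_{d-1}$ finitely generated projective. Morphisms are isomorphisms lifting $\mathrm{id}_A$. The groupoid $\mathrm{Def}_A$ consists of deformations together with a complete set of orthogonal idempotents lifting $Q_0$. These lie in $F_0$ in case (H), and morphisms preserve them.
2. An object of $\mathrm{Def}_R$ is a lift $\varphi$ satisfying (5.2). A morphism $\varphi\to\varphi'$ assigns to each arrow $x$ a parallel element $\bar x\in M$ with $\bar x\equiv x\pmod{\mathfrak m}$, such that the homomorphism $BQ\to(M,\star_{\varphi'})$, $x\mapsto\bar x$, kills all $s-\varphi_s$. Morphisms are composed by substitution.
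3. An object of $\mathrm{Def}_I$ is an ideal $J\subset BQ$ with image $I$ in $\Bbbk Q$, such that $BQ/J$ is a deformation of $A$. In case (H) the quotient carries the filtration induced by weight. Morphisms are those of the quotients in $\mathrm{Def}_A$.

In the setting of [BW20] these give the deformation problems of that work. If all weights are $0$, a deformation in case (H) is simply a lift of $A$ to an algebra which is finitely generated projective over $B$.

**Theorem 5.4.** *Assume (F) or (H). The assignments*
$$\varphi\mapsto J_\varphi=\ker\big(BQ\to(M,\star_\varphi)\big),\qquad J\mapsto BQ/J$$
*define equivalences $\mathrm{Def}_R\simeq\mathrm{Def}_I\simeq\mathrm{Def}_A$. The first is bijective on objects, and $J_\varphi$ is the only deformation of $I$ containing all $s-\varphi_s$. Forgetting the idempotents induces a bijection from isomorphism classes in $\mathrm{Def}_A$ to isomorphism classes of deformations of $A$.*

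*Proof.* *Step 1: deformations of $A$ and of $I$.* Let $\widetilde A\in\mathrm{Def}_A$. Choose lifts of the arrows compatible with the idempotents and, in case (H), with the filtration. They define a homomorphism $BQ\to\widetilde A$ whose restriction $M\to\widetilde A$ is bijective modulo $\mathfrak m$.

This restriction is bijective. In case (F) this follows from flatness and the nilpotence of $\mathfrak m$. In case (H) it follows from Nakayama's lemma on each $F_d$, which also shows that the inverse is filtered.

So the kernel is a deformation of $I$, and $\mathrm{Def}_I\to\mathrm{Def}_A$ is essentially surjective. It is fully faithful by definition. We also see that an ideal $J$ with image $I$ is a deformation exactly when $BQ=J\oplus M$, with filtered projection onto $M$ in case (H).

*Step 2: deformations of $I$ and of $R$.* Given $J$, transport the product of $BQ/J$ to $M$, and let $\varphi_s$ be the projection of $s$. This product is associative and satisfies (5.1). By Proposition 5.1 it equals $\star_\varphi$, and (5.2) holds.

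Conversely, let $\varphi\in\mathrm{Def}_R$. The homomorphism $BQ\to(M,\star_\varphi)$ is the identity on $M$ by (5.3), and it sends $s$ to $\varphi_s$. So $J_\varphi$ is a deformation of $I$.

The two constructions are inverse to each other. If a deformation $J$ contains all $s-\varphi_s$, then $\varphi_s$ is the projection of $s$, so $J=J_\varphi$.

*Step 3: morphisms.* A morphism $BQ/J_\varphi\to BQ/J_{\varphi'}$ is determined by the images of the arrows, and these form a morphism in $\mathrm{Def}_R$.

Conversely, let $x\mapsto\bar x$ be a morphism in $\mathrm{Def}_R$. By Step 1, the kernel of the resulting surjection $BQ\to(M,\star_{\varphi'})$ is a deformation of $I$. It contains all $s-\varphi_s$, so it equals $J_\varphi$ by Step 2. We obtain the required isomorphism.

*Step 4: idempotents.* Put $\Lambda=\widetilde A$ in case (F) and $\Lambda=F_0$ in case (H). Idempotents lift along nilpotent ideals, which covers case (F).

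In case (H), let $a\in\Lambda$ lift an idempotent, and put $C=B[a]$ and $r=a^2-a\in\mathfrak m\Lambda$. By the Cayley–Hamilton theorem, $C$ is finite over $B$ and $r$ is nilpotent in $C/\mathfrak mC$. So $C/\mathfrak mC$ has an idempotent congruent to $a$ modulo $r$. By (H2) it lifts to an idempotent $e\in C$, and $e\equiv a\pmod{\mathfrak m\Lambda}$. Repeating this in $(1-e)\Lambda(1-e)$ lifts all vertices orthogonally.

Two systems of lifts $(e_i)$ and $(e_i')$ are conjugate under the unit $\sum_ie_i'e_i\in1+\mathfrak m\Lambda$. Conjugation by this unit lifts $\mathrm{id}_A$, which proves the last claim. ∎

**Remark 5.5.** Let $J_0\subset J_\varphi$ be the ideal generated by the elements $s-\varphi_s$. From $BQ=J_0+M+\mathfrak mBQ$ we get $J_\varphi\subset J_0+\mathfrak m^jBQ$ for all $j$. Thus $J_\varphi=J_0$ if $\mathfrak m$ is nilpotent, and $J_\varphi$ is the $\mathfrak m$-adic closure of $J_0$ if $\bigcap_j\mathfrak m^j=0$. In general $J_\varphi\ne J_0$; see Example 6.6.

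## 6. Deformations in the non-formal setting

### 6.1. Algebraizations

When all weights are positive, Hensel's lemma reduces to linear algebra.

**Proposition 6.1.** *Let the weights be as in (H), with every arrow of positive weight. Assume only that $\mathfrak m$ lies in the Jacobson radical of $B$. Then Proposition 5.1 and the equivalences $\mathrm{Def}_R\simeq\mathrm{Def}_I\simeq\mathrm{Def}_A$ still hold, and $J_\varphi=\langle s-\varphi_s\rangle$.*

*Proof.* Apart from Step 4 above, the Henselian property was used only to solve the system in Theorem 4.3(i). In the associator of a $3$-cell of weight $d$, both inner products have weight $<d$. So, once the products of smaller weight are known, the equations of weight $d$ are affine linear in the unknowns of weight $d$. Their matrix is invertible modulo $\mathfrak m$ by Lemma 3.1, hence invertible.

For the last claim, the paths of weight $\le d$ span a finitely generated module. Nakayama's lemma applied to it gives $BQ=J_0+M$, and hence $J_0=J_\varphi$. ∎

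Now let $\Bbbk$ be a field, let $Q$ and $S$ be finite, and fix weights as in (H). Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be the coefficients of a general filtered perturbation $\varphi-\varphi^0$. Let $\mathcal O\subset\Bbbk[[\lambda]]$ be the Henselization of $\Bbbk[\lambda]$ at the origin. Its elements are algebraic over $\Bbbk(\lambda)$.

**Theorem 6.2.**

(i) *Every structure constant of the combinatorial star product of $\varphi$ lies in $\mathcal O$. If all arrows have positive weight, it lies in $\Bbbk[\lambda]_{(\lambda)}$.*

(ii) *Let $\mathcal O_R$ be the quotient of $\mathcal O$ by the finitely many coefficients of (5.2). For a Henselian local $\Bbbk$-algebra $B$ with residue field $\Bbbk$, the objects of $\mathrm{Def}_R$ over $B$ correspond to local $\Bbbk$-algebra maps $\mathcal O_R\to B$. Every filtered deformation of $A$ over $B$ is thus induced from one family over $\mathcal O_R$.*

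(iii) *Every filtered deformation of $A$ over $\Bbbk[[t]]$ agrees, to any prescribed order, with a deformation over the ring of algebraic power series in $t$.*

*Proof.* (i) Apply Proposition 5.1 over $\mathcal O$, or Proposition 6.1 over $\Bbbk[\lambda]_{(\lambda)}$, and use Remark 5.2.

(ii) Filtered lifts over $B$ correspond to local maps $\mathcal O\to B$, by the universal property of Henselization. Since $\star$ commutes with base change, (5.2) holds exactly when the map factors through $\mathcal O_R$. The last statement is Theorem 5.4.

(iii) The finitely many equations of $\mathcal O_R$ are defined on one étale neighbourhood of the origin. So $\mathcal O_R$ is the Henselization of a $\Bbbk$-algebra of finite type. By Artin's theorem [Art69, Thm. 1.10], a solution in $\Bbbk[[t]]$ of finitely many polynomial equations can be approximated to any order by a solution in algebraic power series. Apply this to the map $\mathcal O_R\to\Bbbk[[t]]$ given by (ii). ∎

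**Corollary 6.3.** *Let $\Bbbk=\mathbb C$. Let $\varphi(t)$ be a filtered family of rules, holomorphic on a domain $U\ni0$, with $\varphi(0)=\varphi^0$. Assume that its Taylor series is a formal deformation of $R$.*

(i) *If $A$ is finite-dimensional and the weights are $0$, then $\star$ converges for small $t$. It defines an associative algebra with basis $N$ in which $s=\varphi_s(t)$.*

(ii) *If all arrows have positive weight, then the structure constants of $\star$ are meromorphic on $U$. For all $t\in U$ outside a countable set, $N$ is a basis of $\mathbb CQ/\langle s-\varphi_s(t)\rangle$.*

*Proof.* (i) The ring $\mathbb C\{t\}$ is Henselian and Noetherian, and there are finitely many structure constants. Use Theorem 5.4 and Remark 5.2.

(ii) Apply Proposition 6.1 to the ring $B$ of meromorphic functions on $U$ with no pole at $0$. For each path $p$, choose an expression of $p$ as an element of $M$ plus an element of $\langle s-\varphi_s\rangle$. Discard the countably many poles of the coefficients in these expressions and of the structure constants.

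At any remaining point, the expressions show that $N$ spans the quotient. The specialized product $\star$ shows that $N$ is linearly independent there. ∎

**Example 6.4.** The exceptional set can be infinite. The rule $yx\mapsto t(x^2+y^2)$ has no overlaps. For $v_a=y^ax^{d-a}$ it gives $v_a=t(v_{a-1}+v_{a+1})$ when $0<a<d$. Take $d\ge3$ and $t=1/(2\cos(\pi/d))$. Summing these relations with coefficients $\sin(\pi a/d)$ yields $x^d+y^d=0$.

### 6.2. Necessity of the hypotheses

For $n\ge2$ consider the reduction system
$$R_n=\{(yx,xy),\ (x^2,xy^{n-1}),\ (y^n,0)\}.$$
The first rule decreases the number of inversions and preserves the numbers of $x$'s and $y$'s. The second decreases the number of $x$'s. So $\to$ has no infinite sequence.

The algebra $A=\Bbbk[x,y]/(x^2-xy^{n-1},y^n)$ is free with basis $N=\{y^i,xy^i\mid 0\le i<n\}$. Hence $R_n$ satisfies the diamond condition. For $h\in\mathfrak m[y]$ of degree $<n$, let $\varphi^h$ be the lift which replaces the last rule by $y^n\mapsto x\,h(y)$.

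**Proposition 6.5.** *Let $\mathfrak m$ lie in the Jacobson radical of $B$.*

(i) *$\varphi^h$ is a deformation of $R_n$ modulo every $\mathfrak m^j$.*

(ii) *Suppose that a $B$-algebra with basis $N$ satisfies the relations of $\varphi^h$. Then in this algebra $y\cdot xy^{n-1}=c\,xy^{n-1}$ for some $c\in\mathfrak m$ with $c=h(c)$.*

(iii) *If such an algebra exists for all $n$ and $h$, then $(B,\mathfrak m)$ is Henselian.*

*Proof.* (i) The algebra $(B/\mathfrak m^j)[x,y]/(x^2-xy^{n-1},\,y^n-xh(y))$ has the same zero-dimensional fibres as $A$. It is therefore a relative global complete intersection, hence flat [Sta, Tag 00SW]. Apply Theorem 5.4.

(ii) The algebra is commutative. For $z=xy^{n-1}=x^2$ we have
$$yz=xy^n=x^2h(y)=h(y)z .$$
The module $L=B[y]z$ is finitely generated by the Cayley–Hamilton theorem, and the displayed relation gives $L=Bz+\mathfrak mL$. So $L=Bz$ by Nakayama's lemma, and $yz=cz$ with $c\in\mathfrak m$. Since $z$ is a basis element, $c=h(c)$.

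(iii) Take a polynomial as in (H3). Substitute $T=1/(1-y)$ and multiply by $(1-y)^{r+1}$. The result is
$$y+\sum_ia_i(1-y)^{r+1-i},$$
which has the form $y-h(y)$ with $h\in\mathfrak m[y]$. By (ii) it has a root $c\in\mathfrak m$. Then $1/(1-c)$ is the root required in (H3). ∎

Together with Theorem 5.4, Remark 5.2 and Krull's intersection theorem, this proves the first part of Theorem 1.4.

**Example 6.6.** Take $B=\Bbbk[[t]]$, $n=3$ and $h=t(1+y^2)$. Then $c=t(1+c^2)$, so $c$ is the Catalan series in (1.1). Over $\mathbb Q$ it is not rational. Thus "algebraic" cannot be replaced by "rational" in the first statement of Theorem 6.2(i).

The three relations also have the solution $y=1/c$, $x=y^2$ in $\Bbbk((t))$, which is not integral over $B$. So the algebra they present is not finite over $B$, and $J_0\ne J_\varphi$.

**Example 6.7.** Deform $A=\mathbb C[x,y]$ by the unfiltered rule
$$yx\mapsto xy+t(1+x^3+y^3).$$
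There are no overlaps, so this is a formal deformation. The normal form $\nu(p)$ of any word has nonnegative coefficients, and it is unchanged if we first apply a reduction anywhere in $p$. Coefficientwise, for $n\ge2$,
$$\nu(y^nx^n)\ \ge\ t\,\nu(y^{n-1}x^{n+2})\ \ge\ t^2\,\nu(y^{n+1}x^{n+1}).$$

Keeping only the terms $xy+t$ of the rule gives the Weyl relation. Hence the coefficient of $1\in N$ in $\nu(y^nx^n)$ is at least $n!\,t^n$. It follows that the coefficient of $1$ in $y^2\star x^2$ is at least $n!\,t^{3n-4}$ for every $n\ge2$.

This series diverges for all $t\ne0$. So the filtration cannot be omitted from case (H), even for $B=\mathbb C\{t\}$. This completes the proof of Theorem 1.4.

## References

[AL15] M.-E. Alonso, H. Lombardi, Local Bézout theorem for Henselian rings, arXiv:1512.04306.

[Ani86] D. J. Anick, On the homology of associative algebras, Trans. Amer. Math. Soc. 296 (1986).

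[Art69] M. Artin, Algebraic approximation of structures over complete local rings, Publ. Math. IHÉS 36 (1969) 23–58.

[BS23] S. Barmeier, P. Schmitt, Strict quantization of polynomial Poisson structures, Comm. Math. Phys. 398 (2023) 1085–1127.

[BSW25] S. Barmeier, S. Schroll, Z. Wang, Deformations of partially wrapped Fukaya categories of surfaces, arXiv:2512.16354.

[BW20] S. Barmeier, Z. Wang, Deformations of path algebras of quivers with relations, arXiv:2002.10001.

[BW22] S. Barmeier, Z. Wang, A$_\infty$ deformations of extended Khovanov arc algebras and Stroppel's conjecture, arXiv:2211.03354.

[Ber78] G. M. Bergman, The Diamond Lemma for ring theory, Adv. Math. 29 (1978) 178–218.

[Bro92] K. S. Brown, The geometry of rewriting systems: a proof of the Anick–Groves–Squier theorem, in: Algorithms and classification in combinatorial group theory, Springer (1992) 137–163.

[CLZ24] J. Chen, Y. Liu, G. Zhou, Algebraic Morse theory via homological perturbation lemma, arXiv:2404.10165.

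[CS15] S. Chouhy, A. Solotar, Projective resolutions of associative algebras and ambiguities, J. Algebra 432 (2015) 22–61.

[DT20] V. Dotsenko, P. Tamaroff, Tangent complexes and the Diamond Lemma, arXiv:2010.14792.

[Ger64] M. Gerstenhaber, On the deformation of rings and algebras, Ann. Math. 79 (1964) 59–103.

[GHS21] E. L. Green, L. Hille, S. Schroll, Algebras and varieties, Algebr. Represent. Theory 24 (2021) 367–388.

[JW09] M. Jöllenbeck, V. Welker, Minimal resolutions via algebraic discrete Morse theory, Mem. Amer. Math. Soc. 197 (2009).

[KR08] M. Kreuzer, L. Robbiano, Deformations of border bases, Collect. Math. 59 (2008), arXiv:0710.2641.

[Kur62] M. Kuranishi, On the locally complete families of complex analytic structures, Ann. Math. 75 (1962) 536–577.

[LWX26] Y. Liu, Z. Wang, B. Xing, The second Hochschild cohomology and deformations of Brauer graph algebras, arXiv:2601.06888.

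[PP05] A. Polishchuk, L. Positselski, Quadratic algebras, American Mathematical Society (2005).

[RR22] M. J. Redondo, F. Rossi Bertone, L$_\infty$-structure on Bardzell's complex for monomial algebras, J. Pure Appl. Algebra 226 (2022) 106935.

[Sei08] P. Seidel, Fukaya categories and Picard–Lefschetz theory, European Mathematical Society (2008).

[Skö06] E. Sköldberg, Morse theory from an algebraic viewpoint, Trans. Amer. Math. Soc. 358 (2006) 115–129.

[Sta] The Stacks project, https://stacks.math.columbia.edu.

[vdK26] J. van de Kreeke, Fukaya categories of Coulomb branches as unique deformations, arXiv:2607.00146.
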